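\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The Plancherel formula and the second moment of Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long element Kloosterman sums $S(m,n;c)$ of a simply connected simple Chevalley group of rank $r\geq 3$. Keeping the characters $m,n$ fixed, we prove an asymptotic formula with a power saving for their mean square over all moduli in a box of suitable shape. For $SL(r+1)$ with $r\geq 4$, the mean of $|S(\one,\one;c)|^2/c_1\cdots c_r$ over a large cube tends to $1/\zeta(3)\zeta(5)\cdots\zeta(2r+1)$. The Plancherel formula for Whittaker functions on $p$-adic groups supplies both the Euler factors of the constant and the pointwise estimate on which the proof depends.
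\end{abstract}
\keywords{Kloosterman sums, Whittaker functions, Plancherel formula}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of main results}

Let $G$ be a simply connected simple Chevalley group of rank $r$ over $\Z$, with maximal torus $T$, opposite maximal unipotent subgroups $N$ and $\bar N$, and simple roots $\alpha_1,\dots,\alpha_r$. Let $x_i:N\to\mathbb{G}_a$ and $y_i:\bar N\to\mathbb{G}_a$ be the coordinates attached to $\alpha_i$ and $-\alpha_i$. For $c\in\Z_{>0}^r$ put $t_c=\prod_i\alpha_i^\vee(c_i)$ and $C=c_1\cdots c_r$. Given $m,n\in\Z^r$, define
$$S(m,n;c)=\sum_{\bar v t_c v}e\Big(\sum_i m_iy_i(\bar v)+n_ix_i(v)\Big),\qquad e(x)=e^{2\pi\sqrt{-1}x},$$
where the sum runs over $\bar N(\Z)\backslash\big(G(\Z)\cap\bar N(\Q)t_cN(\Q)\big)/N(\Z)$. Up to signs and a permutation of the indices, this is the Kloosterman sum attached to the long Weyl element in the Kuznetsov formula. It has $C^{1+o(1)}$ terms \cite{DR}.

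Our aim is to find the mean square of $S(m,n;c)$ as $c$ varies and $m,n$ stay fixed. For $SL(2)$ this is an old problem. Fouvry and Michel \cite{FM} and Xi \cite{Xi} have bounded the moments of classical Kloosterman sums over the modulus, but to our knowledge the second moment has no proven asymptotic formula. In higher rank there is a further obstacle, the lack of a Weil bound. Already for $SL(3)$, the estimates of Stevens \cite{St} and of D\k{a}browski and Fisher \cite{DF} can be much larger than $C^{1/2}$ when $c_1$ and $c_2$ have a large common factor. The estimates of Blomer and Man \cite{BM} and Linn \cite{Li} for general linear groups, and of Cai, Chai, Liu and Yang \cite{CCLY} for split groups, save only a small power of $C$.

Our proof has a local part and a global part. The local part rests on the Plancherel formula for $L^2(\bar N\backslash G;\psi)$ over $\Q_p$, due to Tang \cite{Ta}, Delorme \cite{De}, and Sakellaridis and Venkatesh \cite{SV}. It gives an exact value for the weighted sum of the mean squares over all $p$-power moduli. We observe that the moduli with $C\leq p^2$ already account for this value up to $O(p^{-3})$. Positivity then forces cancellation for every other modulus, and this cancellation is strong enough to be turned into a pointwise bound.

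The global part uses the fact that the Dynkin diagram is a tree. When $C$ is squarefree, $S(m,n;c)$ is a product of classical Kloosterman sums, one for each vertex. The sum at the vertex $j$ has modulus $c_j$, and its argument is a monomial in the neighbouring moduli. Two neighbours of $j$ never occur together in another factor, so summing over them produces a bilinear form. This is what rank three offers and ranks one and two do not.

We need some notation for the statement. Write $i\sim j$ for adjacent vertices of the Dynkin diagram. Call a vertex a \emph{leaf} if it has one neighbour, and \emph{inner} if it has more. We say that $\theta\in\mathbb{R}_{>0}^r$ is \emph{admissible} if every inner vertex $j$ satisfies the following two conditions.
\begin{enumerate}
\item[(A1)] There are distinct neighbours $i,k$ of $j$ with $\theta_j<\theta_i+\theta_k$.
\item[(A2)] The sum of $\theta_i$ over the leaves $i\sim j$ is less than $2\theta_j$.
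\end{enumerate}
The cube $\theta=\one=(1,\dots,1)$ is admissible for $r\geq4$, except in type $D$. For every $G$ of rank at least three, one may take $\theta_i=3/5$ at the leaves and $\theta_j=1$ elsewhere.

Let $\check G$ be the simply connected compact group whose roots are the coroots of $G$. For $\nu\in\Z_{\geq0}^r$, let $V_\nu$ be its irreducible representation with highest weight $\sum\nu_i\omega_i^\vee$, where the $\omega_i^\vee$ are the fundamental coweights of $G$. Let $\chi_\nu$ be the character of $V_\nu$. For $m,n\in\Z_p^r$ with nonzero entries, write $v_p(m),v_p(n)$ for their vectors of valuations and put
$$\kappa_p(m,n)=\int_{\check G}\big|\chi_{v_p(m)}(g)\chi_{v_p(n)}(g)\big|^2\det\big(1-p^{-1}\Ad(g)\big)\,dg,$$
where $dg$ has mass one. This number is positive. Let $d_1,\dots,d_r$ be the degrees of the Weyl group.

\begin{thm}\label{main}
Suppose that $r\geq3$ and that $\theta$ is admissible. There is a $\delta>0$, depending only on $G$ and $\theta$, such that for all $m,n\in\Z^r$ with nonzero entries
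$$\sum_{c_1\leq X^{\theta_1}}\cdots\sum_{c_r\leq X^{\theta_r}}\frac{|S(m,n;c)|^2}{c_1\cdots c_r}=X^{\theta_1+\dots+\theta_r}\Big(\prod_p\kappa_p(m,n)+O_{G,\theta,m,n}(X^{-\delta})\Big).$$
Moreover $\prod_p\kappa_p(\one,\one)=\prod_{i=1}^r\zeta(2d_i-1)^{-1}$.
\end{thm}

Thus square-root cancellation holds in mean square, and it cannot be improved. For $SL(5)$, as an example,
$$\sum_{c_1,\dots,c_4\leq X}\frac{|S(\one,\one;c)|^2}{c_1c_2c_3c_4}=\frac{X^4}{\zeta(3)\zeta(5)\zeta(7)\zeta(9)}+O(X^{4-\delta}).$$
The integers $2d_i-1$ are the degrees of the generators of the rational cohomology ring of $\check G$.

Section 2 collects the facts about Kloosterman sets that follow from the Casselman--Shalika formula. In Section 3 we compute the local second moment. Section 4 contains the key estimate, Proposition \ref{key}. Section 5 records two estimates for classical Kloosterman sums, and Theorem \ref{main} is proved in Section 6.

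\textbf{Remark}. The identity of Section 3 is not new in substance. It is the unramified case of the local Kuznetsov trace formula of Beuzart-Plessis \cite[Section 2]{BP}, evaluated with the help of Lapid and Mao \cite{LM}. We include a short proof, which borrows from \cite[Section 6.3]{SV} the device of averaging over the character. The averaging over the torus in Section 4 is due to Stevens \cite{St}. The use of bilinear forms to bound moments over composite moduli goes back at least to \cite{FM}.

We do not obtain Theorem \ref{main} in rank one or two, nor for the cube in rank three or in type $D$. In those cases we prove only the version averaged over $n$, which is Corollary \ref{averaged}.

\section{Kloosterman sets and the Iwasawa decomposition}

\subsection{}
Fix a prime $p$. Until the end of Section 4, the letters $G,T,N,\bar N$ also denote the groups of $\Q_p$-points, and implied constants depend only on the root system unless we say otherwise. Let $K=G(\Z_p)$ and $U=(\Z_p^\times)^r$. Haar measures on $G,T,N,\bar N$ give volume one to the integral points, and $U$ and $\Z_p^r$ have volume one. Let $\psi$ be the character of $\Q_p/\Z_p$ that agrees with $e$ on $\Z[1/p]$. Vectors are multiplied coordinatewise, and a dot denotes the scalar product.

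For $t\in T$ put
$$\X(t)=\bar N(\Z_p)\backslash(K\cap\bar NtN)/N(\Z_p).$$
The map $\bar vtv\mapsto vN(\Z_p)$ identifies $\X(t)$ with the finite set of cosets $vN(\Z_p)$ such that $tv\in\bar NK$. An element $\gamma=\bar vtv$ of $\X(t)$ has coordinates $x(\gamma)=(x_i(v))$ and $y(\gamma)=(y_i(\bar v))$ in $(\Q_p/\Z_p)^r$. For $m,n\in\Z_p^r$ define
$$S_p(m,n;t)=\sum_{\gamma\in\X(t)}\psi\big(m\cdot y(\gamma)+n\cdot x(\gamma)\big).$$
Strong approximation for $N$ and $\bar N$ gives
\begin{equation}\label{factor}
S(m,n;c)=\prod_pS_p(m,n;t_c).
\end{equation}

We identify $\lambda\in\Z^r$ with $\sum\lambda_i\alpha_i^\vee$, and we write $|\lambda|=\sum\lambda_i$ and $p^\lambda=\prod\alpha_i^\vee(p^{\lambda_i})$. Let $\omega_i$ be the $i$-th fundamental weight. For $\gamma=\bar vtv\in K$, the numbers $\omega_i(t)$ and $\omega_i(t)x_i(v)$ are matrix entries of $\gamma$ in the Weyl module of highest weight $\omega_i$. Hence $\X(p^\lambda)$ is empty unless all $\lambda_i\geq0$, and $x_i(\gamma)$ has order dividing $p^{\lambda_i}$.

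For $s\in T(\Z_p)$ put $\alpha(s)=(\alpha_i(s))\in U$. Right multiplication by $s$ and conjugation by the integral points of the adjoint torus give, respectively,
\begin{align}
S_p(m,n;ts)&=S_p(m,n\alpha(s)^{-1};t),\label{right}\\
S_p(m,n;t)&=S_p(mu^{-1},nu;t)\qquad(u\in U).\label{conj}
\end{align}
The transpose, which is the anti-automorphism of $G$ that fixes $T$ pointwise and exchanges $N$ and $\bar N$, permutes $\X(t)$ and exchanges $x$ and $y$.

\subsection{}
Let $R(n;\lambda)=S_p(0,n;p^\lambda)$. For a character $z$ of the coroot lattice, define a spherical vector in the principal series by
$$\phi_z(\bar vp^{-\lambda}k)=p^{-|\lambda|}z^\lambda\qquad(\bar v\in\bar N,\ k\in K).$$
Suppose that $n$ has nonzero entries, and put $\nu=v_p(n)$ and $\psi_n(v)=\psi(n\cdot x(v))$. The Jacquet integral of $\phi_z$ against $\psi_n$ over $N$ is the left hand side below. The formula of Casselman and Shalika \cite{CS}, applied to the adjoint group, states that
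\begin{equation}\label{cs}
\sum_\lambda R(n;\lambda)p^{-|\lambda|}z^\lambda=\Delta(z)\sum_\beta\dim V_\nu[\nu-\beta]\,z^\beta,
\end{equation}
where $\Delta(z)=\prod_{\alpha>0}(1-p^{-1}z^{\alpha^\vee})$, and $V_\nu[\nu-\beta]$ is the weight space lying $\beta$ below the highest weight. Letting all $\nu_i$ tend to infinity, we recover the count of D\k{a}browski and Reeder \cite{DR}:
\begin{equation}\label{gk}
\sum_\lambda\#\X(p^\lambda)\,p^{-|\lambda|}z^\lambda=\prod_{\alpha>0}\frac{1-p^{-1}z^{\alpha^\vee}}{1-z^{\alpha^\vee}}.
\end{equation}

Let $\ell$ be the number of positive roots and put $M(\lambda)=(1+|\lambda|)^\ell p^{|\lambda|}$. Write $\Kl(a;q)=\sum_{w\in(\Z/q)^\times}e((w^{-1}+aw)/q)$ for the classical Kloosterman sum.

\begin{lemma}\label{count}
There is a constant $B\geq1$, depending only on the root system, such that the following hold for $\lambda\in\Z_{\geq0}^r$.
\begin{enumerate}
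\item $|R(n;\lambda)|\leq\#\X(p^\lambda)\ll M(\lambda)$.
\item If $n$ has nonzero entries, then $R(n;\lambda)=0$ unless $|v_p(n)|\geq|\lambda|/B-1$.
\item If $\lambda\neq0$, then the number of $\gamma\in\X(p^\lambda)$ with $x(\gamma)=0$ or $y(\gamma)=0$ is $O(M(\lambda)/p)$.
\item If no two vertices in the support $I$ of $\lambda$ are adjacent, and $m,n\in U$, then $S_p(m,n;p^\lambda)=\prod_{i\in I}\Kl(-m_in_i;p^{\lambda_i})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (1) follows from \eqref{gk}. Assertion (2) holds because the right hand side of \eqref{cs} is a polynomial of degree $O(1+|\nu|)$.

The number of $\gamma$ with $x(\gamma)=0$ is $\int_{\Z_p^r}R(n;\lambda)\,dn$. For $n\in U$ and $\lambda\neq0$, formula \eqref{cs} gives $R(n;\lambda)\ll p^{|\lambda|-1}$. The complement of $U$ has volume at most $r/p$, and there we use (1). This proves (3) for $x$, and the transpose gives it for $y$.

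For a positive root $\beta$, let $\iota_\beta:SL(2)\to G$ be the associated homomorphism. For $w\in\Z_p^\times$ and $a\geq1$ we have
\begin{equation}\label{sl2}
\begin{pmatrix}p^a&w\\-w^{-1}&0\end{pmatrix}=\begin{pmatrix}1&0\\-w^{-1}p^{-a}&1\end{pmatrix}\begin{pmatrix}p^a&0\\0&p^{-a}\end{pmatrix}\begin{pmatrix}1&wp^{-a}\\0&1\end{pmatrix}.
\end{equation}
In the situation of (4), the images of the $\iota_{\alpha_i}$ with $i\in I$ commute. So \eqref{sl2} produces $\prod_{i\in I}p^{\lambda_i}(1-p^{-1})$ distinct elements of $\X(p^\lambda)$. A coroot has connected support, so by \eqref{gk} there are no others. Summing over these elements gives (4).
\end{proof}

\section{The Plancherel formula and the local second moment}

\subsection{}
Fix $m,n\in\Z_p^r$ with nonzero entries, and put $\mu=v_p(m)$ and $\nu=v_p(n)$. Let $\psi'_m(\bar v)=\psi(m\cdot y(\bar v))$. Define $\xi$ to be the function on $G$ supported on $\bar NK$ with $\xi(\bar vk)=\psi'_m(\bar v)^{-1}$. Then
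\begin{equation}\label{orbital}
S_p(m,n;t)=\int_N\xi(tv)\psi_n(v)\,dv.
\end{equation}
The invariant measure on $\bar N\backslash G$ is given on the open cell $TN$ by $\delta_0(t)\,dt\,dv$, where $\delta_0=p^{-2|\lambda|}$ on $p^\lambda T(\Z_p)$. We regard $\xi$ as a vector in $L^2(\bar N\backslash G;\psi_m'^{-1})$. From now on $z$ is unitary. Directly from the definitions,
$$Q:=\|\xi\|^2=\sum_\lambda\#\X(p^\lambda)p^{-2|\lambda|}=\int_N|\phi_z(v)|^2\,dv.$$

Let $\Omega_z$ be the zonal spherical function with parameter $z$. Let $N_1\subset N_2\subset\cdots$ be compact open subgroups that exhaust $N$, contain $N(\Z_p)$, and are normalized by the integral points of the adjoint torus. We use two results of Lapid and Mao \cite[Propositions 2.3 and 2.8]{LM}. First, the integral of a matrix coefficient against a fixed nondegenerate character over $N_j$ is independent of $j$, once $j$ exceeds a bound depending only on the level of the two vectors. Second, for a principal series with the pairing given by integration over $N$, this stable value is the product of the two Jacquet integrals. By \eqref{cs}, for all $z$ and all large $j$ (independent of $z$),
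\begin{equation}\label{stable}
\int_{N_j}\Omega_z(v)\psi_n(v)\,dv=Q^{-1}|\Delta(z)|^2|\chi_\nu(z)|^2.
\end{equation}
The left hand side does not change if $n$ is multiplied by an element of $U$. Conjugation by the long Weyl element gives the same formula for $\bar N$, $\psi'_m$ and $\mu$.

Let $d\mu_\ST(z)$ be the probability measure proportional to $\prod_{\alpha>0}|1-z^{\alpha^\vee}|^2dz$. It is the measure in Weyl's integration formula for the adjoint group of $\check G$. The next lemma is the spherical part of the Whittaker--Plancherel formula.

\begin{lemma}\label{plancherel}
Let $\varphi(g)=\int_{\bar N\backslash G}\xi(hg)\overline{\xi(h)}\,dh$. Then
$$\varphi(g)=Q\int\Omega_z(g)|\chi_\mu(z)|^2\,d\mu_\ST(z).$$
\end{lemma}
\begin{proof}
Let $f$ be the characteristic function of $KgK$, divided by its volume. Its spherical transform is $z\mapsto\Omega_z(g)$. Since $\xi$ is supported on $\bar NK$,
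$$\varphi(g)=Q\int_K\xi(kg)\,dk=Q\int_Gf(h)\xi(h)\,dh=Q\int_{\bar N}f(\bar v)\overline{\psi'_m(\bar v)}\,d\bar v.$$
Macdonald's inversion formula \cite{Ma} says that $f(h)$ is a constant multiple of $\int\Omega_z(g)\overline{\Omega_z(h)}|\Delta(z)|^{-2}d\mu_\ST(z)$, the constant being independent of $g$ and $h$. As $f$ has compact support, we may integrate over a large compact open subgroup of $\bar N$ and apply \eqref{stable}. This gives the lemma up to a constant. Taking $g=1$ shows that the constant is correct.
\end{proof}

\subsection{}
We can now compute the local second moment.

\begin{prop}\label{local}
For $m,n\in\Z_p^r$ with nonzero entries,
$$\int_T|S_p(m,n;t)|^2\delta_0(t)\,dt=(1-p^{-1})^{-r}\kappa_p(m,n).$$
If $m,n\in U$, then $\kappa_p(m,n)=\prod_i(1-p^{1-2d_i})$.
\end{prop}
\begin{proof}
Denote the left hand side by $I(n)$ and the right hand side by $J$. Put $I_j(n)=\int_{N_j}\varphi(v)\psi_n(v)\,dv$. We have $\det(1-p^{-1}\Ad(z))=(1-p^{-1})^r|\Delta(z)|^2$. So Lemma \ref{plancherel} and \eqref{stable} give $I_j(nu)=J$ for all $u\in U$ and all large $j$. Computing $\varphi$ on the open cell instead, we obtain
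\begin{equation}\label{cosets}
I_j(n)=\int_T\ \sum_{v'\in N/N_j}\Big|\int_{v'N_j}\xi(tv)\psi_n(v)\,dv\Big|^2\delta_0(t)\,dt.
\end{equation}
For fixed $t$ and large $j$, the inner sum is $|S_p(m,n;t)|^2$ by \eqref{orbital}. Fatou's lemma shows that $I(nu)\leq J$ for every $u\in U$.

Now replace $n$ by $nu$ in \eqref{cosets} and average over $u$. For $t\in p^\lambda T(\Z_p)$, the inner sum expands as a sum over certain pairs $\gamma,\gamma'\in\X(t)$ of terms of absolute value one. The average kills a term unless $pn\,(x(\gamma)-x(\gamma'))=0$. The number of pairs satisfying this condition is
$$P(\lambda)=\int_{\Z_p^r}|R(pnw;\lambda)|^2\,dw.$$
By Lemma \ref{count}(1) and (2), the integrand is $O(M(\lambda)^2)$, and it is supported on a set whose volume decays exponentially in $|\lambda|$. Hence $\sum_\lambda P(\lambda)p^{-2|\lambda|}<\infty$, and dominated convergence gives $\int_UI(nu)\,du=J$. By \eqref{right}, the function $u\mapsto I(nu)$ is invariant under the open subgroup $\alpha(T(\Z_p))$. Since it is at most $J$, it equals $J$ everywhere.

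For the last assertion, expand $\det(1-p^{-1}\Ad(g))$ in the characters of the exterior powers of the Lie algebra of $\check G$. The invariants in this exterior algebra form an exterior algebra on generators of degrees $2d_i-1$; see \cite{Re}. The integral is therefore $\prod_i(1+(-p^{-1})^{2d_i-1})$.
\end{proof}

\section{A pointwise bound for Kloosterman sums}

\subsection{}
The estimate below will control the primes whose square divides $C$. The point is that the saving exceeds $p^{1/2}$ for every such modulus, uniformly in $p$. A bound of the form $C^{1-\eta}$ with small $\eta$ would not be enough.

\begin{prop}\label{key}
There is an $\eta\in(0,1/8]$, depending only on the root system, such that
\begin{equation}\label{keybound}
S_p(m,n;t)\ll p^{|\lambda|-3/4-\eta|\lambda|}\qquad(t\in p^\lambda T(\Z_p))
\end{equation}
whenever $m,n\in U$ and $|\lambda|\geq2$. If the implied constant may depend on $p$ and $v_p(n)$, then \eqref{keybound} holds for all $\lambda$ and all $m,n\in\Z_p^r$ with nonzero entries.
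\end{prop}

The proof occupies the rest of this section. By \eqref{right} we may take $t=p^\lambda$. Averaging \eqref{conj} over $u$ gives
\begin{equation}\label{stevens}
S_p(m,n;p^\lambda)=\sum_{\gamma\in\X(p^\lambda)}\prod_i\tau\big(m_iy_i(\gamma),n_ix_i(\gamma)\big),
\end{equation}
where $\tau(y,x)$ is the mean of $\psi(u^{-1}y+ux)$ over $u\in\Z_p^\times$. Let $p^a$ and $p^b$ be the orders of $y$ and $x$ in $\Q_p/\Z_p$. If $a\neq b$ and $\max(a,b)=1$, then $\tau(y,x)=-1/(p-1)$. If $a\neq b$ and $\max(a,b)\geq2$, then $\tau(y,x)=0$, as one sees by averaging over $1+p^{\max(a,b)-1}\Z_p$. If $a=b$, then $\tau(y,x)$ is a classical Kloosterman sum modulo $p^b$ divided by its number of terms. So by the Weil bound \cite[Corollary 11.12]{IK}, in all cases
\begin{equation}\label{tau}
|\tau(y,x)|\leq2(b+1)p^{-b/2}.
\end{equation}

\begin{lemma}\label{deep}
For $m,n\in\Z_p^r$ with nonzero entries,
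$$S_p(m,n;p^\lambda)\ll p^{|v_p(n)|/2}(1+|\lambda|)^rM(\lambda)\,p^{1/4-|\lambda|/(4B)}.$$
\end{lemma}
\begin{proof}
For $b\in\Z_{\geq0}^r$, let $A(b)$ be the number of $\gamma$ with $p^{b_i}x_i(\gamma)=0$ for all $i$. Since the order of $x_i(\gamma)$ divides $p^{\lambda_i}$, formulas \eqref{stevens} and \eqref{tau} give
$$S_p(m,n;p^\lambda)\ll p^{|v_p(n)|/2}(1+|\lambda|)^r\sum_bp^{-|b|/2}A(b).$$
The number $A(b)$ is the mean of $R(w;\lambda)$ over $w\in\prod_ip^{b_i}\Z_p$. Among these $w$, those with $v_p(w)=\beta$ have relative volume at most $p^{-|\beta-b|}$. By Lemma \ref{count}(1) and (2),
$$\sum_bp^{-|b|/2}A(b)\ll M(\lambda)\sum_{|\beta|\geq|\lambda|/B-1}(1+|\beta|)^rp^{-|\beta|/2}\ll M(\lambda)p^{-(|\lambda|/B-1)/4},$$
where $\beta$ runs over $\Z_{\geq0}^r$.
\end{proof}

\subsection{}
For $u\in U$ put $s_\lambda(u)=S_p(\one,u;p^\lambda)$. By \eqref{conj}, $S_p(m,n;p^\lambda)=s_\lambda(mn)$ when $m,n\in U$. Let $\langle s_\lambda\rangle$ be the mean of $s_\lambda$, let $\|s_\lambda\|$ be its norm in $L^2(U)$, and put $\Var(s_\lambda)=\|s_\lambda\|^2-|\langle s_\lambda\rangle|^2$.

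\begin{lemma}\label{variance}
If $|\lambda|\geq3$, or if $\lambda=\alpha_i^\vee+\alpha_j^\vee$ with $i\sim j$, then $\Var(s_\lambda)\ll p^{2|\lambda|-3}$.
\end{lemma}
\begin{proof}
Average Proposition \ref{local} over $n\in U$, with $m=\one$. As all $d_i\geq2$, we obtain
\begin{equation}\label{budget}
\sum_\lambda p^{-2|\lambda|}\|s_\lambda\|^2=\frac{\prod_i(1-p^{1-2d_i})}{(1-p^{-1})^r}=1+\frac rp+\frac{r(r+1)}{2p^2}+O(p^{-3}).
\end{equation}
We now examine the terms with $|\lambda|\leq2$. The term $\lambda=0$ equals $1$. By orthogonality of additive characters, the mean of $\Kl(a;p)^2$ over the units $a$ is $p-1/(p-1)$, and that of $\Kl(a;p^2)^2$ is $p^2$. So by Lemma \ref{count}(4), each $\lambda=\alpha_i^\vee$ contributes $p^{-1}+O(p^{-3})$. Each $\lambda=\alpha_i^\vee+\alpha_j^\vee$ with $i\not\sim j$, including $i=j$, contributes $p^{-2}+O(p^{-3})$.

Let $\lambda=\alpha_i^\vee+\alpha_j^\vee$ with $i\sim j$. Then $\langle s_\lambda\rangle$ is the mean of $S_p(m,n;p^\lambda)$ over $m,n\in U$. The mean of $\psi(n\cdot x)$ over $n\in U$ is $1$ if $x=0$, and $O(1/p)$ otherwise. By Lemma \ref{count}, the set $\X(p^\lambda)$ has $O(p^2)$ elements, and $O(p)$ of them have $x(\gamma)=0$ or $y(\gamma)=0$. Hence
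$$\langle s_\lambda\rangle=\#\{\gamma:x(\gamma)=y(\gamma)=0\}+O(1).$$
Now $\lambda=\beta^\vee$ for a positive root $\beta$ that is not simple. Applying $\iota_\beta$ to \eqref{sl2} with $a=1$ gives $p-1$ elements with $x(\gamma)=y(\gamma)=0$. Therefore $p^{-4}|\langle s_\lambda\rangle|^2\geq p^{-2}-O(p^{-3})$.

There are $r(r+1)/2$ vectors $\lambda$ with $|\lambda|=2$. So the contributions just listed exhaust the right hand side of \eqref{budget} up to $O(p^{-3})$. What remains on the left is the sum of $p^{-4}\Var(s_\lambda)$ over the adjacent pairs and of $p^{-2|\lambda|}\|s_\lambda\|^2$ over $|\lambda|\geq3$. These terms are nonnegative, so each is $O(p^{-3})$.
\end{proof}

\begin{lemma}\label{shallow}
If $|\lambda|\geq2$, then $s_\lambda(u)\ll(1+|\lambda|)^rM(\lambda)/p$ for all $u\in U$.
\end{lemma}
\begin{proof}
If $\lambda=\alpha_i^\vee+\alpha_j^\vee$ with $i\not\sim j$, this follows from Lemma \ref{count}(4) and the Weil bound. So we may assume that Lemma \ref{variance} applies. Put $Z=(1+|\lambda|)^rM(\lambda)/p$.

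Say that $\gamma$ has \emph{type $i$} if $x_i(\gamma)$ and $y_i(\gamma)$ both have order $p$ and all its other coordinates vanish. The $\gamma$ with $x(\gamma)=y(\gamma)=0$ contribute $O(Z)$ to \eqref{stevens}, by Lemma \ref{count}(3). Consider any other $\gamma$ that has no type. Either $x_i(\gamma)$ and $y_i(\gamma)$ have different orders for some $i$, or the product of the orders of the $x_i(\gamma)$ is at least $p^2$. In both cases its term in \eqref{stevens} is $O((1+|\lambda|)^r/p)$. Thus
$$s_\lambda(u)=\sum_if_i(u_i)+O(Z),$$
where $f_i$ is the contribution of the elements of type $i$. The function $f_i$ depends only on $u_i$ modulo $p$. Each of its terms has mean $(p-1)^{-2}$, so $f_i$ has mean $O(Z)$.

Let $g_i(u_i)$ be the mean of $s_\lambda(u')-\langle s_\lambda\rangle$ over those $u'\in U$ with $u_i'\equiv u_i \pmod p$. Averaging the last display gives $g_i=f_i+O(Z)$ pointwise, so that $s_\lambda(u)=\sum_ig_i(u_i)+O(Z)$. On the other hand, $g_i$ is an orthogonal projection of $s_\lambda-\langle s_\lambda\rangle$, and it is a function on the $p-1$ points of $\F_p^\times$. By Lemma \ref{variance},
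$$\max|g_i|^2\leq(p-1)\|g_i\|^2\leq p\,\Var(s_\lambda)\ll p^{2|\lambda|-2}.$$
Hence $g_i\ll Z$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $\eta=1/(40B)$, and note that $(1+|\lambda|)^{r+\ell}\ll2^{\eta|\lambda|}\leq p^{\eta|\lambda|}$. For the first assertion, multiply the bound of Lemma \ref{shallow} raised to the power $4/5$ by that of Lemma \ref{deep} raised to the power $1/5$. The result is $(1+|\lambda|)^{r+\ell}p^{|\lambda|-3/4-2\eta|\lambda|}$. The second assertion follows from Lemma \ref{deep} alone.
\end{proof}

\section{Squares of classical Kloosterman sums}

\subsection{}
Define a function $k_p$ on $\F_p$ by $k_p(0)=0$ and $k_p(a)=\Kl(a;p)^2/p-1$ for $a\neq0$. The Weil bound gives $|k_p|\leq3$. The following estimates for its Fourier transforms are standard, and we prove them for completeness.

\begin{lemma}\label{fourier}
\begin{enumerate}
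\item For every character $\chi$ of $\F_p^\times$ we have $\big|\sum_{a\neq0}k_p(a)\chi(a)\big|\leq p^{1/2}$.
\item For $u\in\F_p^\times$, $h\in\F_p$ and $\epsilon\in\{1,2\}$ we have $\sum_{b\in\F_p}k_p(ub^\epsilon)e(hb/p)\ll p^{1/2}$, with an absolute implied constant.
\end{enumerate}
\end{lemma}
\begin{proof}
We start from $\Kl(a;p)^2=\sum_{x,y\neq0}e\big((x^{-1}-y^{-1}+a(x-y))/p\big)$.

(1) For trivial $\chi$ the sum is $-1/p$. Otherwise let $g(\chi)$ be the Gauss sum. Sum over $a$ and substitute $x^{-1}=hw$, $y^{-1}=h(w-1)$. This gives
$$\sum_{a\neq0}\Kl(a;p)^2\chi(a)=g(\chi)^2\sum_{w\neq0,1}\chi(w(1-w)).$$
The Jacobi sum on the right has absolute value at most $p^{1/2}$.

(2) We may assume that $p$ is odd. Let $[h=0]$ be $1$ if $h=0$, and $0$ otherwise. If $\epsilon=1$ we may take $u=1$, and the sum is
$$\sum_{x\neq0,-h}e\Big(\frac{x^{-1}-(x+h)^{-1}}p\Big)-p\,[h=0]+O(1).$$
This is $O(1)$ for $h=0$. For $h\neq0$ it is $O(p^{1/2})$, by Weil's bound for exponential sums of rational functions.

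If $\epsilon=2$, we use $\Kl(ub^2;p)=\sum_{x\neq0}e(b(x+u/x)/p)$ for $b\neq0$. The sum becomes $\mathcal{N}(h)-p-p\,[h=0]+O(1)$, where $\mathcal{N}(h)$ counts the solutions of $x+u/x+h=y+u/y$. In terms of the Legendre symbol,
$$\mathcal{N}(h)=p+\sum_{w\in\F_p}\left(\frac{(w^2-4u)((w+h)^2-4u)}p\right)+O(1).$$
For $h=0$ this is $2p+O(1)$. For $h\neq0$ the quartic is not a square, and Weil's bound gives $\mathcal{N}(h)=p+O(p^{1/2})$.
\end{proof}

\section{The second moment of $S(m,n;c)$}

\subsection{}
Fix $\theta,m,n$ as in Theorem \ref{main}. Implied constants may now depend on these and on an arbitrary $\varepsilon>0$. Put $X_i=X^{\theta_i}$ and $\Theta=\sum\theta_i$. Call $p$ \emph{good} if it divides no entry of $m$ or $n$.

For $c\in\Z_p^r$ with nonzero entries and $\lambda=v_p(c)$, define
$$\Phi_p(c)=p^{-|\lambda|}|S_p(m,n;t_c)|^2.$$
The set of $c$ with $v_p(c)=\lambda$ has volume $(1-p^{-1})^rp^{-|\lambda|}$. So \eqref{factor} and Proposition \ref{local} say that
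\begin{equation}\label{means}
\frac{|S(m,n;c)|^2}C=\prod_p\Phi_p(c),\qquad\int_{\Z_p^r}\Phi_p(c)\,dc=\kappa_p(m,n).
\end{equation}
The last assertion of the theorem is contained in Proposition \ref{local}. We have to show that the mean of the product of the $\Phi_p$ is the product of their means.

For $i\sim j$ put $\epsilon_{ij}=-\langle\alpha_i,\alpha_j^\vee\rangle$. This is $1$ or $2$, since $r\geq3$. If $p$ is good and $v_p(c_i)=1$, set
$$\Psi_{p,i}(c)=k_p\Big(-m_in_i(c_i/p)^{-2}\prod_{j\sim i}c_j^{\epsilon_{ij}}\Big).$$
In all other cases set $\Psi_{p,i}(c)=0$. Define $E_p$ by
$$\Phi_p=\prod_i(1+\Psi_{p,i})+E_p.$$
Then $E_p$ vanishes when $\lambda=0$. If $p$ is good it also vanishes when $|\lambda|=1$, by \eqref{right} and Lemma \ref{count}(4).

For $a\in\Z_{>0}^r$ write $D=a_1\cdots a_r$. Put $E_a(c)=\prod_{p\mid D}E_p(c)$ if $v_p(c)=v_p(a)$ for all $p\mid D$, and $E_a(c)=0$ otherwise. For squarefree $f$ put $\Psi_{f,i}=\prod_{p\mid f}\Psi_{p,i}$. Expanding the product in \eqref{means} gives
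\begin{equation}\label{expansion}
\frac{|S(m,n;c)|^2}C=\sum_aE_a(c)\prod_iF_i(c),\qquad F_i=\sum_{f_i}\Psi_{f_i,i},
\end{equation}
where $f_i$ runs over the squarefree integers prime to $D$. We suppress the dependence of $F_i$ on $a$.

The function $\Psi_{f,i}$ involves only $c_i$ and the $c_j$ with $j\sim i$. It has period $f^2$, and it vanishes unless $f\mid c_i$. Since $|k_p|\leq3$, we have $\sum_f|\Psi_{f,i}(c)|\ll X^\varepsilon$ on our box. The function $E_a$ vanishes unless $a_i\mid c_i$ for all $i$. It has period $D^2$, by \eqref{right} and the bound on the order of $x_i(\gamma)$.

Proposition \ref{key} gives $p^{-|\lambda|}|E_p(c)|\ll p^{-3/2-2\eta|\lambda|}+p^{-|\lambda|}$. Multiplying by $p^{\eta|\lambda|}$ and summing over the relevant $\lambda$, we get $O(p^{-3/2})$ for each $p$. Hence
\begin{equation}\label{rankin}
\sum_aD^{-1+\eta}\sup|E_a|<\infty.
\end{equation}
In particular $E_a\ll D$.

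\subsection{}
We truncate \eqref{expansion} three times. Let $Y_k=X^{\delta_k}$ for $k=0,1,2$, where $0<\delta_0<\delta_1<\delta_2$ will be chosen at the end. Below, $A\geq1$ denotes a sufficiently large constant depending only on $r$, and $\sigma>0$ denotes a sufficiently small constant depending only on $\theta$. The contribution of a set of terms means their sum over the box $c_i\leq X_i$.

\begin{lemma}\label{step0}
The terms of \eqref{expansion} with $D>Y_0$ contribute $O(X^{\Theta+\varepsilon}Y_0^{-\eta})$.
\end{lemma}
\begin{proof}
At most $X^\Theta/D$ points of the box satisfy $a_i\mid c_i$ for all $i$. Now apply \eqref{rankin}.
\end{proof}

\begin{lemma}\label{step1}
Among the remaining terms, those with $f_j>Y_1$ for some inner vertex $j$ contribute $O\big(Y_0^AX^{\Theta+\varepsilon}(Y_1^{-1/2}+X^{-\sigma})\big)$.
\end{lemma}
\begin{proof}
At the cost of a factor $Y_0^A$, we fix $a$ and the class of $c$ modulo $D^2$, and we drop the constant $E_a(c)$. We then restrict the sums $F_j$ to $f_j\leq Y_1$, one inner vertex at a time.

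Consider the error made at $j$, and let $i,k$ be neighbours as in (A1). Fix every variable except $c_i$ and $c_k$. Fix also one of the $O(X^\varepsilon)$ divisors $f=f_j>Y_1$ of $c_j$. The Dynkin diagram has no cycles, so no $F_l$ with $l\neq j$ involves both $c_i$ and $c_k$. Hence the product of these $F_l$, truncated or not, together with the congruence conditions, has the form $\beta_1(c_i)\beta_2(c_k)$ with $\beta_1,\beta_2\ll X^\varepsilon$.

By Lemma \ref{fourier}(1) and the Chinese remainder theorem,
$$\Psi_{f,j}(c)=\sum_{\chi\bmod f}h(\chi)\,\chi(c_i)^{\epsilon_{ji}}\chi(c_k)^{\epsilon_{jk}},\qquad|h(\chi)|\leq\prod_{p\mid f}\frac{p^{1/2}}{p-1}\ll f^{-1/2+\varepsilon}.$$
The fibres of $\chi\mapsto\chi^2$ have size $O(f^\varepsilon)$. So orthogonality of characters gives
$$\sum_{\chi\bmod f}\Big|\sum_{c_i\leq X_i}\beta_1(c_i)\chi(c_i)^{\epsilon_{ji}}\Big|^2\ll X^\varepsilon(X_i+f)X_i,$$
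and likewise for $c_k$. By the Cauchy--Schwarz inequality, the sum over $c_i$ and $c_k$ is
$$\ll X^\varepsilon X_iX_k\Big(\frac1f+\frac1{X_i}+\frac1{X_k}+\frac f{X_iX_k}\Big)^{1/2}\ll X^\varepsilon X_iX_k\big(Y_1^{-1/2}+X^{-\sigma}\big).$$
Here we used $Y_1<f\leq X_j$ and (A1). Summing over the fixed variables proves the lemma.
\end{proof}

For an inner vertex $j$, let $L_j$ be the set of adjacent leaves. As $r\geq3$, the sets $L_j$ partition the leaves.

\begin{lemma}\label{step2}
Among the terms that still remain, those with $\prod_{i\in L_j}f_i>Y_2$ for some inner vertex $j$ contribute $O\big(Y_1^AX^{\Theta+\varepsilon}(Y_2^{-1/4}+X^{-\sigma})\big)$.
\end{lemma}
\begin{proof}
Fix $a$, the $f_j$ for all inner $j$, and the class of $c$ modulo $H=D^2\prod_{j\text{ inner}}f_j^2$. This costs a bounded power of $Y_1$, and it makes $E_a\prod_{j\text{ inner}}\Psi_{f_j,j}$ constant. We are left with the product over inner $j$ of the functions $P_j=\prod_{i\in L_j}F_i$. The inner variable $c_j$ occurs only in $P_j$. We truncate the $P_j$ one at a time.

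Consider the error made at $j$. Fix every variable except $c_j$, and fix divisors $f_i\mid c_i$ for $i\in L_j$ whose product $\Pi$ exceeds $Y_2$. Let $q$ be their least common multiple. Let $q_1$ be the product of the primes that divide exactly one of them, so that $q^2/q_1\leq\Pi$.

Write $c_j=c_j^0+Hb$. Then $\prod_{i\in L_j}\Psi_{f_i,i}$ is a product over $p\mid q$ of bounded functions of $b$ modulo $p$. If $p\mid q_1$ and $p\nmid H$, the factor at $p$ is either zero or of the form $k_p(u(c_j^0+Hb)^\epsilon)$, and Lemma \ref{fourier}(2) applies to it. At the other primes we use the trivial bound. Thus every complete sum of the product against an additive character modulo $q$ is $O(X^\varepsilon q(H/q_1)^{1/2})$. By completion, the sum over $c_j$ is
$$\ll X^\varepsilon\Big(\frac{X_j}q+1\Big)q\Big(\frac H{q_1}\Big)^{1/2}\ll X^\varepsilon H^{1/2}\big(X_jq_1^{-1/2}+\Pi^{1/2}\big).$$
By (A2), $\Pi^{1/2}\leq X_jX^{-\sigma}$.

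A given tuple $(f_i)_{i\in L_j}$ occurs for at most $X^\Theta/(X_j\Pi)$ choices of the fixed variables. Summing over the tuples with $f_i\leq X_i$, we have $\sum\Pi^{-1}\ll X^\varepsilon$ and
$$\sum_{\Pi>Y_2}q_1^{-1/2}\Pi^{-1}\leq Y_2^{-1/4}\sum q_1^{-1/2}\Pi^{-3/4}\leq Y_2^{-1/4}\prod_p\big(1+O(p^{-5/4})\big).$$
The lemma follows.
\end{proof}

\subsection{}
Only functions of small period are left, and we can evaluate their sum.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal{S}$ be the set of indices $(a,f_1,\dots,f_r)$ that survive the three truncations. The size of $\mathcal{S}$ is at most a bounded power of $Y_2$. The same holds for the period and the supremum of each corresponding function $E_a\prod_i\Psi_{f_i,i}$. Let $w(a,f)$ denote the mean of this function over a period. Provided $Y_2^A\leq X^\sigma$, the surviving terms contribute
$$X^\Theta\sum_{(a,f)\in\mathcal{S}}w(a,f)+O(Y_2^AX^{\Theta-\sigma}).$$

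By the Chinese remainder theorem, $w(a,f)$ is a product of integrals over the groups $\Z_p^r$. We have $\int\Psi_{p,i}\ll p^{-3/2}$, by Lemma \ref{fourier}(2) with $h=0$ applied to a neighbouring variable. For a set $I$ of at least two vertices, $\int\prod_{i\in I}\Psi_{p,i}\ll p^{-|I|}$ trivially. Together with \eqref{rankin}, these bounds show that
$$\sum_{a,f}|w(a,f)|\,(Df_1\cdots f_r)^\eta<\infty,$$
where the sum is over all indices in \eqref{expansion}. Hence $\sum_{a,f}w(a,f)$ is an absolutely convergent Euler product. Its factor at $p$ is
$$\int_{\Z_p^r}\Big(\prod_i(1+\Psi_{p,i})+E_p\Big)=\int_{\Z_p^r}\Phi_p=\kappa_p(m,n).$$
Every index outside $\mathcal{S}$ has $Df_1\cdots f_r>Y_0$. Therefore
$$\sum_{(a,f)\in\mathcal{S}}w(a,f)=\prod_p\kappa_p(m,n)+O(Y_0^{-\eta}).$$

Finally take $\delta_2=\sigma/(2A)$, $\delta_1=\delta_2/(8A)$ and $\delta_0=\delta_1/(4A)$. The errors above and those of Lemmas \ref{step0}, \ref{step1} and \ref{step2} are then all $O(X^{\Theta-\delta})$, for some $\delta>0$ depending only on $G$ and $\theta$.
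\end{proof}

If we also average over the character, the truncations are not needed, and neither are the hypotheses on the rank and on the box.

\begin{cor}\label{averaged}
Let $r\geq1$, and let $W(c)$ be the mean of $|S(\one,n;c)|^2/C$ over $n\in\prod_i(\Z/c_i)^\times$. As $\min_iX_i\to\infty$,
$$\frac1{X_1\cdots X_r}\sum_{c_1\leq X_1}\cdots\sum_{c_r\leq X_r}W(c)\longrightarrow\prod_{i=1}^r\zeta(2d_i-1)^{-1}.$$
\end{cor}
\begin{proof}
By \eqref{factor} and \eqref{right}, $W(c)=\prod_p(1+E'_p(c))$, where $1+E'_p(c)=p^{-|\lambda|}\|s_\lambda\|^2$ for $\lambda=v_p(c)$. The function $E'_p$ vanishes for $\lambda=0$ and is $O(p^{-2})$ for $|\lambda|=1$. Form $E'_a$ from the $E'_p$ as before, so that $W=\sum_aE'_a$. By Proposition \ref{key}, which holds in every rank, $\sum_aD^{-1}\sup|E'_a|<\infty$. The average of the periodic function $E'_a$ over the box is at most $D^{-1}\sup|E'_a|$ in absolute value, and it tends to the mean of $E'_a$ over a period. By dominated convergence the limit is $\prod_p\int_{\Z_p^r}(1+E'_p)$. By \eqref{budget}, this equals $\prod_p\prod_i(1-p^{1-2d_i})$.
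\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} R. Beuzart-Plessis, \emph{Multiplicities and Plancherel formula for the space of nondegenerate Hermitian matrices}, arXiv:2008.05036.
\bibitem{BM} V. Blomer and S. H. Man, \emph{Bounds for Kloosterman sums on $GL(n)$}, arXiv:2208.01295.
\bibitem{CCLY} L. Cai, J. Chai, Y. Liu and M. Yang, \emph{Kloosterman sums and Pl\"ucker height zeta functions}, arXiv:2610.41332.
\bibitem{CS} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II. The Whittaker function}, Compositio Math. 41 (1980).
\bibitem{DF} R. D\k{a}browski and B. Fisher, \emph{A stationary phase formula for exponential sums over $\Z/p^m\Z$ and applications to $GL(3)$-Kloosterman sums}, Acta Arith. 80 (1997).
\bibitem{DR} R. D\k{a}browski and M. Reeder, \emph{Kloosterman sets in reductive groups}, J. Number Theory 73 (1998).
\bibitem{De} P. Delorme, \emph{Formule de Plancherel pour les fonctions de Whittaker sur un groupe r\'eductif $p$-adique}, arXiv:1005.2048.
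\bibitem{FM} \'E. Fouvry and P. Michel, \emph{Sommes de modules de sommes d'exponentielles}, Pacific J. Math. 209 (2003).
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.
\bibitem{LM} E. Lapid and Z. Mao, \emph{A conjecture on Whittaker--Fourier coefficients of cusp forms}, J. Number Theory 146 (2015); arXiv:1309.3190.
\bibitem{Li} J. Linn, \emph{Bounds for Kloosterman sums for $GL_n$}, arXiv:2412.04976.
\bibitem{Ma} I. G. Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Publ. Ramanujan Inst. 2, Madras, 1971.
\bibitem{Re} M. Reeder, \emph{On the cohomology of compact Lie groups}, Enseign. Math. 41 (1995).
\bibitem{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).
\bibitem{St} G. Stevens, \emph{Poincar\'e series on $GL(r)$ and Kloostermann sums}, Math. Ann. 277 (1987).
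\bibitem{Ta} Tang U-Liang, \emph{The Plancherel formula of $L^2(N_0\backslash G;\psi)$}, arXiv:1102.2022.
\bibitem{Xi} P. Xi, \emph{Horizontal moments of Kloosterman sums and a density version of sieves}, arXiv:2610.11083.
\end{thebibliography}

\end{document}
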